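\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\title{A short proof of the domain wall determinant for the Izergin--Korepin
19-vertex model at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Garbali showed that at $q=e^{i\pi/3}$ the domain wall partition function of the
Izergin--Korepin model is a determinant of Jacobi--Trudi type. We give a short proof that
works at this value of $q$ throughout. A vertex with equal rapidities is split into a
multiple of the permutation matrix and a remainder. Each part can be moved to a corner of
the lattice, where it freezes a row and a column, and this gives the recurrence relation.
An explicit null vector shows that the determinant obeys the same relation. The only result
we quote is the Yang--Baxter equation.
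\end{abstract}

\section{Introduction}\label{sec:intro}
This note concerns the Izergin--Korepin (IK) nineteen-vertex model \cite{IK} and its
partition function $Z_N$ on an $N\times N$ lattice with domain wall boundary conditions.

For the six-vertex model the analogous function was characterized by a recurrence by
Korepin \cite{Korepin} and written as a determinant by Izergin \cite{Izergin}. For the IK
model with generic $q$ there are functional equations \cite{BG} and a symmetrization formula
\cite{GGW}. At $q=e^{i\pi/3}$ Garbali \cite{G} found a determinant of size $N-1$. His proof
is the only one known to us. It starts at generic $q$, where $Z_N$ is shown to be symmetric
and to satisfy two different recurrences. These are combined in a Lagrange formula with $2N$
nodes. The nodes collide in pairs as $q\to e^{i\pi/3}$, and a third recurrence is extracted
from the limit. Row and column operations then show that the determinant solves the third
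recurrence. Similar operations are used for a loop model in \cite{GN}.

We keep the inductive scheme of Korepin and Izergin, and we look at the same two corners of
the lattice as \cite{G}. The new step is the splitting of one vertex, which gives the third
recurrence directly. The two generic recurrences, the Lagrange formula and its limit are
then not needed, and the rows of the lattice are never permuted. On the side of the
determinant we replace the row and column operations by the factor theorem. That idea is
borrowed from the ``wheel condition'' for double staircase Schur functions
\cite{Stroganov,FZJ,BCS}, but we use it in a form that requires no symmetric function theory.

Section \ref{sec:six} recalls the six-vertex argument. Section \ref{sec:model} defines the
IK model, and Section \ref{sec:rec} derives the recurrence. The determinant formula is stated
in Section \ref{sec:sol} and proved in Section \ref{sec:proof}.

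\section{The six-vertex model with domain wall boundary}\label{sec:six}
This section serves only as motivation. When its two rapidities coincide, the six-vertex
$R$-matrix is proportional to the permutation matrix $\Pi$. If this happens at a vertex of
the top row, the Yang--Baxter equation lets one move the column of that vertex to the right
end of the lattice. There $\Pi$ freezes the top row and the last column, leaving a domain
wall lattice of size $N-1$. One obtains $N$ values of a polynomial of degree at most $N-1$,
and these determine it.

For the IK model at $q=e^{i\pi/3}$ the $R$-matrix vanishes at equal rapidities. After this
zero is divided out, the matrix that remains is not proportional to $\Pi$. We will write it
as a sum of two matrices and apply the above argument to each of them.

\section{The nineteen-vertex model with domain wall boundary}\label{sec:model}
Take a square lattice with $N$ rows and $N$ columns. The rows carry rapidities
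$\zeta_1,\dots,\zeta_N$ from top to bottom, and the columns carry $z_1,\dots,z_N$ from left to
right. Each edge has a spin $+1$, $0$ or $-1$, written $+,0,-$. In terms of arrows, $+$ points
right or up, $-$ points left or down, and $0$ is an empty edge. The domain wall boundary
conditions put $+$ on the left and top boundary edges and $-$ on the right and bottom ones.

Let a vertex have rapidities $\zeta,z$ and spins $l,b,r,t$ on its left, bottom, right and top
edges. Its weight is the entry in row $(l,b)$ and column $(r,t)$ of $z^2R(\zeta/z)$, where, in
the basis ${++},{+0},{+-},{0+},{00},{0-},{-+},{-0},{--}$,
\begin{align}\label{R}
R=\begin{pmatrix}
x_1&0&0&0&0&0&0&0&0\\
0&x_2&0&x_5&0&0&0&0&0\\
0&0&x_3&0&x_6&0&x_7&0&0\\
0&y_5&0&x_2&0&0&0&0&0\\
0&0&y_6&0&x_4&0&x_6&0&0\\
0&0&0&0&0&x_2&0&x_5&0\\
0&0&y_7&0&y_6&0&x_3&0&0\\
0&0&0&0&0&y_5&0&x_2&0\\
0&0&0&0&0&0&0&0&x_1
\end{pmatrix}.
\end{align}
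A weight can be nonzero only if spin is conserved:
\begin{align}\label{cons}
l+b=r+t.
\end{align}
The entries of $R(v)$, in the conventions of \cite{G}, are given in the middle column of the
following table. The last column is explained below.
\begin{align*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
 & R(v) & \bar R(\zeta,z)\\ \hline
x_1&(vq^2-1)(vq^3+1)&q\zeta-q^{-1}z\\
x_2&q(v-1)(vq^3+1)&\zeta-z\\
x_3&q^2(v-1)(vq+1)&q^{-1}\zeta-qz\\
x_4&v^2q^4+v(q-1)(q^4-q^2+1)-q&\zeta-z\\
x_5,\ y_5&\sqrt v\,(q^2-1)(vq^3+1)&\kappa\sqrt{\zeta z}\\
x_6&-\sqrt{qv}\,(v-1)(q^2-1)&\kappa q^{1/2}\sqrt{\zeta z}\\
y_6&q^2\sqrt{qv}\,(v-1)(q^2-1)&\kappa q^{-1/2}\sqrt{\zeta z}\\
x_7&v(q^2-1)(vq^3+(v-1)q+1)&\kappa q^{-1}\zeta\\
y_7&(q^2-1)(vq^3-(v-1)q^2+1)&\kappa qz
\end{array}
\end{align*}
The partition function $Z_N$ is the product of the $N^2$ vertex weights, summed over the
spins of the inner edges. It is a polynomial in the square roots of the rapidities, so it
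suffices to compute it for positive real rapidities. We assume this from now on.

The matrix $R$ solves the Yang--Baxter equation \cite{IK,Jimbo}
\begin{align}\label{YB}
R_{12}(v_1/v_2)R_{13}(v_1/v_3)R_{23}(v_2/v_3)=
R_{23}(v_2/v_3)R_{13}(v_1/v_3)R_{12}(v_1/v_2),
\end{align}
where the subscripts of $R$ indicate the factors of $(\mathbb C^3)^{\otimes3}$ on which it acts.

Now fix $q=e^{i\pi/3}$ and $\kappa=q-q^{-1}$. We have
\begin{align*}
q^3=-1,\qquad q+q^{-1}=1,\qquad q^{\pm2}=-q^{\mp1}.
\end{align*}
Every entry of $R(v)$ then contains the factor $1-v$; for instance $x_4=-q(v-1)^2$. Hence
\begin{align*}
z^2R(\zeta/z)=q(z-\zeta)\,\bar R(\zeta,z),
\end{align*}
where the entries $\bar x_k(\zeta,z)$, $\bar y_k(\zeta,z)$ of $\bar R$ are those in the last
column of the table. Cancelling scalars shows that the matrices $\bar R_{ij}(v_i,v_j)$ satisfy
(\ref{YB}) for distinct $v_1,v_2,v_3$, and by continuity they do so for all $v_1,v_2,v_3$.

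Let $W_N$ be the domain wall partition function with the weights $\bar R$, and define
$\bar Z_N$ by
\begin{align}\label{norm}
W_N=(-1)^{N(N-1)/2}(\kappa/q)^N\,\zeta_1\cdots\zeta_N\,\bar Z_N.
\end{align}
Since $W_1=\bar x_7$, we have $\bar Z_1=1$. Since $Z_N=q^{N^2}\prod_{i,j}(z_j-\zeta_i)\,W_N$,
we have
\begin{align}\label{ZZ}
Z_N=q^{-N(N+1)/2}(q^2-1)^N\prod_{i=1}^N\zeta_i\prod_{i,j=1}^N(z_j-\zeta_i)\;\bar Z_N.
\end{align}

\section{The recurrence relation}\label{sec:rec}
Let $N\geq2$. We first note that \emph{$\bar Z_N$ is a polynomial in $\zeta_1$ of degree at
most $N-1$.} Only the top row depends on $\zeta_1$. There $t=+$, so by (\ref{cons}) the
horizontal spin never increases on its way from $+$ to $-$. It drops either at one vertex,
with weight proportional to $\zeta_1$, or at two vertices, each with weight proportional to
$\sqrt{\zeta_1}$. The other weights in the row are diagonal entries of $\bar R$, which have
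degree one in $\zeta_1$. Dividing by $\zeta_1$ gives the claim.

Next we set $\zeta_1=z_j=x$ for some $j$. We mark the vertex where the top row meets column
$j$, and split its weight matrix as
\begin{align}\label{split}
\bar R(x,x)=\kappa x\,(\Pi+K).
\end{align}
Here $\Pi$ is the permutation matrix, with entries $\delta_{l,t}\delta_{b,r}$, and
(\ref{split}) defines $K$. Both matrices conserve spin. Write $W[M]$ for the partition function
in which the marked vertex has the weight matrix $M$ and all other vertices keep $\bar R$.
By linearity,
\begin{align}\label{sum}
W_N|_{\zeta_1=z_j=x}=\kappa x\,\bigl(W[\Pi]+W[K]\bigr).
\end{align}

\emph{Moving the marked column.} For every $w$ the relation
\begin{align}\label{YBM}
M_{12}\,\bar R_{13}(x,w)\bar R_{23}(x,w)=\bar R_{23}(x,w)\bar R_{13}(x,w)\,M_{12}
\end{align}
holds for $M=\bar R(x,x)$, by (\ref{YB}). It holds for $M=\Pi$, because $\Pi_{12}$ exchanges
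the labels $1$ and $2$. Being linear in $M$, it also holds for $M=K$.

The standard commutation argument \cite{Baxter} now shows that $W[\Pi]$ and $W[K]$ do not
depend on the position of the marked column. In detail, call this column $\alpha$ and let
$\beta$ be an adjacent column, with rapidity $w$. Put $A_1=M_{1\alpha}$,
$A_i=\bar R_{i\alpha}(\zeta_i,x)$ for $i\geq2$, $B_i=\bar R_{i\beta}(\zeta_i,w)$ and
$C=\bar R_{\alpha\beta}(x,w)$. By (\ref{YB}) and (\ref{YBM}) we have $A_iB_iC=CB_iA_i$ for every
row $i$, so
\begin{align*}
(A_NB_N)\cdots(A_1B_1)\,C=C\,(B_NA_N)\cdots(B_1A_1).
\end{align*}
Take the entry in row $(-,-)$ and column $(+,+)$ with respect to the spaces $\alpha,\beta$. On
each side $C$ contributes the factor $\bar x_1(x,w)$, which is nonzero for positive $x,w$. What
remains says that the two columns, with their boundary spins, commute.

\emph{The term $W[\Pi]$.} Move the marked column to the right end. The marked vertex then has
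$t=+$ and $r=-$, so $\Pi$ forces $l=+$ and $b=-$, with weight $1$. By (\ref{cons}), a vertex with
$r=t=\pm$ has $l=b=\pm$, and its weight is $\bar x_1$. Starting from the corner, this freezes the
top row and the last column. The rest of the lattice has domain wall boundary conditions, so
\begin{align}\label{WP}
W[\Pi]=\prod_{k\neq j}\bar x_1(x,z_k)\prod_{i\neq1}\bar x_1(\zeta_i,x)\;W_{N-1}.
\end{align}
Here and below, a quantity of size $N-1$ is taken with $\zeta_1$ and $z_j$ omitted.

\emph{The term $W[K]$.} Move the marked column to the left end. The marked vertex then has
$l=t=+$, and so $b=r$. For $b=r=+,0,-$ the entries of $\bar R(x,x)$ are $\bar x_1=\kappa x$,
$\bar x_5=\kappa x$ and $\bar x_7=\kappa x/q$, while those of $\Pi$ are all $1$. The entries of
$K$ are therefore $0$, $0$ and $q^{-1}-1=-q$, which forces $b=r=-$. By (\ref{cons}), a vertex
with $l=-t=\pm$ has $r=l$ and $b=t$, and its weight is $\bar x_3$. This freezes the top row and
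the first column, and again leaves domain wall boundary conditions:
\begin{align}\label{WK}
W[K]=-q\prod_{k\neq j}\bar x_3(x,z_k)\prod_{i\neq1}\bar x_3(\zeta_i,x)\;W_{N-1}.
\end{align}

The frozen weights are
\begin{align*}
\bar x_1(x,z)&=q\,(x+qz),& \bar x_1(\zeta,x)&=-q^{-1}(x+\zeta/q),\\
\bar x_3(x,z)&=q^{-1}(x+z/q),& \bar x_3(\zeta,x)&=-q\,(x+q\zeta).
\end{align*}
This leads us to the polynomial
\begin{align}\label{P}
P_N(u)=q\prod_{i=1}^N(u+qz_i)(u+\zeta_i/q)+q^{-1}\prod_{i=1}^N(u+z_i/q)(u+q\zeta_i).
\end{align}
By (\ref{WP}), (\ref{WK}) and $-q^2=q^{-1}$, the right side of (\ref{sum}) equals
$(-1)^{N-1}(\kappa/q)\,x\,P_{N-1}(x)\,W_{N-1}$. In the normalization (\ref{norm}) this is the
recurrence
\begin{align}\label{rec}
\bar Z_N|_{\zeta_1=z_j=x}=P_{N-1}(x)\,\bar Z_{N-1},\qquad j=1,\dots,N.
\end{align}

\section{The determinant solution}\label{sec:sol}
Since $q+q^{-1}=1$, the polynomial $P_N$ is monic of degree $2N$. Write
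$P_N(u)=\sum_s\Delta_{s,N}\,u^{2N-s}$. Expanding (\ref{P}) gives
\begin{align*}
\Delta_{s,N}=\sum_{m=0}^N\bigl(q^{2m-s+1}+q^{s-2m-1}\bigr)
E_m(z_1,\dots,z_N)\,E_{s-m}(\zeta_1,\dots,\zeta_N),
\end{align*}
where $E_m$ is the elementary symmetric polynomial, equal to zero unless $0\leq m\leq N$.

\medskip
\noindent\textbf{Theorem} (Garbali \cite{G}).
\emph{Let $q=e^{i\pi/3}$. For every $N\geq1$ and all rapidities, $Z_N$ is given by
\textup{(\ref{ZZ})} with}
\begin{align}\label{main}
\bar Z_N=\det_{1\leq i,j\leq N-1}\Delta_{3j-i,N}.
\end{align}

An empty determinant equals $1$. In comparing with \cite{G}, note that the factor
$(q^2-1)^N\prod_i\zeta_i$ is removed there at an earlier stage, and that the constant is printed
as $-q^2$ for all $N$. The exact constant $q^{-N(N+1)/2}$ in (\ref{ZZ}) is the product of the
phases $(-q^2)^n$, $1\leq n\leq N$, which appear in the recurrence of \cite{G}.

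For example, when $N=2$ there are three configurations. Using $\kappa^2=-3$, their weights add
up to $(\kappa/q)^2\zeta_1\zeta_2$ times
\begin{multline*}
\bar x_1(\zeta_1,z_1)\bar x_1(\zeta_2,z_2)+\bar x_3(\zeta_1,z_2)\bar x_3(\zeta_2,z_1)+3z_1z_2\\
=-\zeta_1\zeta_2-(\zeta_1+\zeta_2)(z_1+z_2)+2z_1z_2=-\Delta_{2,2},
\end{multline*}
in agreement with (\ref{norm}) and (\ref{main}).

\section{Proof}\label{sec:proof}
For a monic polynomial $f$ of degree $d$ write $f(u)=\sum_sf_s\,u^{d-s}$, so that $f_0=1$, and
$f_s=0$ unless $0\leq s\leq d$. If $d=2n$, put
\begin{align*}
D(f)=\det_{1\leq i,j\leq n-1}f_{3j-i}.
\end{align*}
The right side of (\ref{main}) is $D(P_N)$. We claim that for $N\geq2$ and every monic $f$ of
degree $2N-2$,
\begin{align}\label{D}
D(g)=f(x)\,D(f),\qquad\text{where}\quad g(u)=(u^2+xu+x^2)f(u).
\end{align}
By continuity we may assume that $f$ has distinct roots.

Since $g_s=f_s+xf_{s-1}+x^2f_{s-2}$, the determinant $D(g)$ is a polynomial in $x$ of degree at
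most $2N-2$, and its coefficient of $x^{2N-2}$ is $\det_{1\leq i,j\leq N-1}f_{3j-i-2}$. The first
column of this last matrix is $(1,0,\dots,0)^T$, and deleting the first row and column leaves
the matrix of $D(f)$. So the two sides of (\ref{D}) have the same coefficient of $x^{2N-2}$.

It remains to see that $D(g)$ vanishes at each of the $2N-2$ roots of $f$. If $f(x)=0$, then
$g(u)=(u^3-x^3)h(u)$ with $h$ monic of degree $2N-3$. Thus $g_s=h_s-x^3h_{s-3}$, and for
$1\leq i\leq N-1$ we have the telescoping sum
\begin{align*}
\sum_{j=1}^{N-1}g_{3j-i}\,x^{3(N-1-j)}=h_{3N-3-i}-x^{3N-3}h_{-i}=0,
\end{align*}
because $3N-3-i>2N-3$ and $-i<0$. The matrix $(g_{3j-i})$ therefore has the null vector
$(x^{3(N-2)},\dots,x^3,1)^T$. This proves (\ref{D}).

We now prove (\ref{main}) by induction on $N$. For $N=1$ both sides equal $1$. Let $N\geq2$; by
continuity we may take the $z_j$ distinct. At $\zeta_1=z_j=x$ both products in (\ref{P}) contain
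the factor $(u+qx)(u+x/q)=u^2+xu+x^2$, so that $P_N(u)=(u^2+xu+x^2)P_{N-1}(u)$. By (\ref{D}), the
induction hypothesis and (\ref{rec}), at this point
\begin{align*}
D(P_N)=P_{N-1}(x)\,D(P_{N-1})=P_{N-1}(x)\,\bar Z_{N-1}=\bar Z_N.
\end{align*}
Each $\Delta_{s,N}$ has degree at most one in $\zeta_1$. Hence $D(P_N)$, like $\bar Z_N$, is a
polynomial in $\zeta_1$ of degree at most $N-1$. The two agree at the $N$ points
$z_1,\dots,z_N$, so they are equal. \hfill$\square$

\section{Conclusion}
The proof explains the shape of $P_N$: its two terms are the weights of the two frozen patterns
that come from the two parts of (\ref{split}).

It also relates the result to the six-vertex model. Write $P_N(u)=\prod_{k=1}^{2N}(u+\rho_k)$,
so that $\Delta_{s,N}=E_s(\rho_1,\dots,\rho_{2N})$. The dual Jacobi--Trudi identity turns
(\ref{main}) into the Schur function
\begin{align*}
\bar Z_N=s_{(N-1,N-1,\dots,2,2,1,1)}(\rho_1,\dots,\rho_{2N}).
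\end{align*}
In these variables (\ref{D}) is the known recursion for double staircase Schur functions, and
the null vector expresses their wheel condition \cite{FZJ,BCS}. By results of Stroganov
\cite{Stroganov} and Okada \cite{Okada}, the same Schur function is, in a suitable
normalization, the six-vertex domain wall partition function at a cubic root of unity. The IK
partition function at $q=e^{i\pi/3}$ is thus, up to the prefactor in (\ref{ZZ}), a six-vertex
partition function whose rapidities are read off from the roots of $P_N$.

The splitting (\ref{split}) relies on the vanishing of $R(1)$ at $q^3=-1$. It gives no
information on the question, raised in \cite{G}, of a determinant formula for generic $q$.

\end{document}
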